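# The two loop Yukawa scalar self energy and $\langle\phi^2\rangle$ beyond leading logarithm in the inflationary de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massless minimally coupled scalar with a Yukawa coupling $g$ to a massless fermion in the inflationary de Sitter spacetime. Earlier work treats the local part of the two loop scalar self energy and the leading secular logarithms of $\langle\phi^2\rangle$. We evaluate both two loop diagrams, including their non-local parts. The de Sitter invariant and the secular parts are found in closed form, and the non-secular remainder is reduced to a convergent one loop integral. Standard counterterms suffice. We next derive a Fokker-Planck equation that resums the leading and the first subleading logarithms to all orders in $g$. Its coefficients, which include the two loop effective potential, are given by convergent series at arbitrary field values. The recently reported terms $g^2\ln^3a$ and $g^4\ln^4a$ are absent. For vanishing renormalised mass and quartic coupling, the dominant two loop term of $\langle\phi^2\rangle$ is
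$$\frac{g^4H^2}{128\pi^6}\Big(9\zeta(3)+\frac{\pi^2}{3}-\frac{\pi^4}{9}-1\Big)\ln^2a .$$

## 1 Introduction

Inflation stretches vacuum fluctuations to super-Hubble lengths, and de Sitter spacetime is the standard setting for their loop effects. A massless minimally coupled scalar has no invariant propagator there. Its loops grow with powers of the logarithm of the scale factor $a$ [1], so perturbation theory fails at late times. For scalar potentials, the stochastic formalism resums the leading powers [2, 3]. Subleading corrections have been studied for the quartic self interaction [4–8].

Less is known about the Yukawa theory. Its one loop self energies were found in [9, 10]. Miao and Woodard [11] resummed its leading logarithms, which for $\langle\phi^2\rangle$ are the terms $g^{2n}\ln^{n+1}a$. The local part of the two loop effective action was studied in [12].

Recently Bhattacharya and Dutta Choudhury [13] took up the two loop scalar self energy. They computed a local part, treated the crossed diagram by shrinking its vertex subgraph to a point, and left the direct evaluation of that diagram open. They introduced a counterterm $\phi^3\Box\phi$, found terms $g^2\ln^3a$ and $g^4\ln^4a$ in $\langle\phi^2\rangle$, and resummed these to a bounded value. Those powers exceed the counting of [11], which motivates a computation of the non-local parts.

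In this work we evaluate both diagrams directly, with the result Eq. (21). We then carry the resummation one logarithmic order beyond [11], in Eqs. (25) and (26). This gives $\langle\phi^2\rangle$ at two loop, Eq. (27), and its late time behaviour. To our knowledge these results are new. As a test, Eq. (27) reproduces the dimensionally regulated $\lambda\phi^4$ result of [8], including a constant that the stochastic prescription proposed there does not supply.

Section 2 sets up the problem. Section 3 treats the self energy and Section 4 treats $\langle\phi^2\rangle$. We conclude in Section 5, and collect some integrals in Appendix A. We use $d=4-\epsilon$, ${\rm Tr}\,\mathbf 1=4$, $\kappa=g^2/16\pi^2$ and $\zeta_n=\zeta(n)$. The harmonic sum is $S_1(x)=\gamma_E+\Gamma'(x+1)/\Gamma(x+1)$.

## 2 The setup

The metric is $a^2(-d\eta^2+d\vec x^2)$ with $a=-1/H\eta$, and the action is
$$S=\int a^dd^dx\Big[-\frac12(\nabla\phi)^2-\frac{m^2}{2}\phi^2-\frac{\lambda}{4!}\phi^4+i\bar\psi\tilde\gamma^\mu\nabla_\mu\psi-g\bar\psi\psi\phi\Big].\tag{1}$$
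We add the usual counterterms $\delta Z$, $\delta Z_f$, $\delta g$, $\delta\xi$ and $\delta\lambda$. The first three are taken in the $\overline{\rm MS}$ scheme at $\mu=He^{1/2-\gamma_E}$. At one loop, $\delta g/g-\delta Z_f=3\kappa/\epsilon$.

We treat $m^2={\cal O}(g^2H^2)$ and $\lambda={\cal O}(g^4)$ as perturbations. These are the sizes that a fermion loop induces, so every choice of the finite parts of $\delta\xi$ and $\delta\lambda$ in the massless theory is covered.

With $s=aa'H^2\Delta x^2/4$, the scalar propagator is [1, 13]
$$i\Delta(x,x')=A(x,x')+\frac{H^2}{8\pi^2}\Big[\ln(aa')-\ln s-\frac12\Big]+{\cal O}(\epsilon).\tag{2}$$
Here $A$ is the $d$-dimensional conformal propagator, equal to $H^2/16\pi^2s$ at $d=4$.

We shall also use the sphere of radius $1/H$, where the constant mode of $\phi$ is treated separately [14]. The harmonics of degree $L\ge1$ have the propagator
$$\hat G=\frac{H^2}{16\pi^2}\Big(\frac1s-2\ln s-\frac{14}{3}\Big),\tag{3}$$
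whose mean over the sphere vanishes. Integrating out these harmonics and the fermion leaves a weight $e^{-U}$ for the constant mode, with $U=8\pi^2V/3H^4$. This defines the effective potential $V$. Its use in the stochastic formalism was proposed for scalar theories in [15]. We fix the finite parts of $\delta\xi$ and $\delta\lambda$ by
$$V''(0)=m^2,\qquad V''''(0)=\lambda .\tag{4}$$

Powers of $\phi$ are normal ordered with respect to $\hat G$. By Eqs. (2) and (3), the free theory then has
$$\langle\bar\phi^2\rangle=N,\qquad \bar\phi\equiv\frac{2\pi\phi}{H},\qquad N\equiv\ln a+\frac{11}{12}.\tag{5}$$

Let us relate the in-in self energy to the sphere; see [16] for the corresponding result for massive scalars. We extend its internal vertices to the infinite past, which changes only terms that decay as powers of $a$. For external points at time $\eta_0$, the two in-in branches rotate onto the line $\eta=\eta_0+i\tau$, with $\tau$ real. The integrals become Euclidean ones over $u=(\tau,\vec u)$, with the complex conformal factor $Ha_u=1/(-\eta_0-i\tau)$.

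The unit sphere has the conformal factor $\Omega=2\varrho/(\varrho^2+(u-u_0)^2)$, for any scale $\varrho$ and centre $u_0$. Continue the centre to $u_0=(i(\varrho+\eta_0),\vec0)$, with $\varrho>|\eta_0|$. The denominator keeps a positive real part, and $\Omega\to Ha_u$ as $\varrho\to\infty$. The factor $\Omega$ stays uniformly bounded and the fermion lines make the integrals converge at large $u$, so the limit can be taken inside them. An invariant diagram is therefore the same function of $s$ in both geometries. Unequal times follow by analytic continuation.

## 3 The renormalised scalar self energy

We first need the one loop self energy in a constant background $z=g\phi/H$. Spectral methods for the massive fermion loop appear in [17], and recurrences for scalar loops in [18]. A recurrence in $L$ is the most convenient form for us. We set $H=1$ in the intermediate steps and write $O=\bar\psi\psi$.

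On the sphere the fermion propagator is $f_1(\theta)+f_2(\theta)\,n\cdot\gamma$ times the parallel transporter, where $\theta$ is the geodesic distance and $n=\nabla\theta$. With $\nu=(d-1)/2$, the Dirac equation reads [19]
$$f_1'=\nu\tan\tfrac\theta2\,f_1-zf_2,\qquad f_2'=-\nu\cot\tfrac\theta2\,f_2-zf_1 .$$
The connected correlator is $\langle OO\rangle=4(f_2^2-f_1^2)$. The coincidence limit is [11, 20]
$$\langle O\rangle=-4f_1(0)=\frac{z}{4\pi^2}\Big[(1+z^2)\Big(\frac2\epsilon+2-2\Upsilon\Big)-2\Big],\qquad \Upsilon(z)=\sum_{k\ge1}\frac{z^2}{k(k^2+z^2)}.\tag{6}$$
At small $\theta$, the singular parts of $(f_1,f_2)$ begin with $(zA,-A')$ and the regular parts with $f_1(0)\,(1,-z\theta/d)$. Their cross term is
$$\langle OO\rangle\supset\frac{4(d-1)}{d}\,z\langle O\rangle\,A .\tag{7}$$

Eliminating $f_1^2+f_2^2$ and $f_1f_2$, we find that $Q=\sin^{2\nu}\theta\,(f_2^2-f_1^2)$ obeys
$$(\sin\theta\,Q')''-4z^2\sin\theta\,Q'-4\nu^2(Q/\sin\theta)'=0 .$$
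We multiply by $\hat C_L=C^{(\nu)}_L(\cos\theta)/C^{(\nu)}_L(1)$ and integrate by parts. With $\Lambda_L=L(L+d-1)$, the factor multiplying $Q$ becomes
$$[(d-1)(d-2)+\Lambda_L+4z^2]\sin\theta\,\partial_\theta\hat C_L+[4z^2-(d-2)\Lambda_L]\cos\theta\,\hat C_L ,$$
which is a combination of $\hat C_{L\pm1}$. In dimensional regularisation only Eq. (7) gives a boundary term. The eigenvalues $B_L=\int\langle OO\rangle\hat C_L$ therefore satisfy
$$(L+1)(L+d-1)(L^2+4z^2)B_{L+1}-L(L+d-2)\big[(L+d-1)^2+4z^2\big]B_{L-1}=-4(d-1)(2L+d-1)\,z\langle O\rangle .$$

We define
$$b_L=-4\pi^2B_L-\frac1\epsilon\Big[\Lambda_L+d-2+\frac{12z^2}{d-2}\Big].$$
The subtracted term has the form of $\delta Z$, $\delta\xi$ and $\delta\lambda$. Inserted into the left side of the recurrence, it gives $(2L+d-1)\{\Lambda_L^2+8z^2[d-1+6z^2/(d-2)]/\epsilon\}$. The poles cancel, and at $d=4$
$$(L+1)(L+3)(L^2+4z^2)\,b_{L+1}-L(L+2)\big[(L+3)^2+4z^2\big]b_{L-1}=(2L+3)\big[4z^2b_1-L^2(L+3)^2\big].\tag{8}$$
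The starting values follow from $B_0=-\partial_z\langle O\rangle$ and from the case $L=0$:
$$b_0=1+3z^2-2\,\partial_z\big[z(1+z^2)\Upsilon\big],\qquad b_1=z^2-6(1+z^2)\Upsilon .\tag{9}$$
The inverse scalar propagator is $L(L+3)+\Pi_L$, with $\Pi_L=V''+4\kappa(b_L-b_0)$.

The number $\Pi_L$ is also the eigenvalue of the in-in self energy on the function $a^L$. Indeed, $\varrho\Omega-1$ is a harmonic of degree one. For integer $L$ the self energy therefore maps $\Omega^L$ to $\Pi_L\Omega^L$ plus terms that vanish as $\varrho\to\infty$. On our contour $|a_u/a|\le1$ and $|\arg a_u|<\pi/2$, so Carlson's theorem extends Eq. (8) to non-integer $L$.

At $z=0$, the power law $\langle OO\rangle\propto s^{1-d}$ gives $b_L=(L+1)(L+2)e_L$ with $e_L=\frac32-S_1(L+1)$. Mass corrections grow only as $\ln L$. Iterating Eq. (8) towards large $L$ thus yields
$$b_L=(L+1)(L+2)\Big[e_L+\sum_{j\ge0}t_{L+2j+1}\prod_{i=0}^{j-1}r_{L+2i+1}\Big],\tag{10}$$
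where
$$r_L=\frac{(L+3)^2(L^2+4z^2)}{L^2[(L+3)^2+4z^2]},\qquad t_L=\frac{4z^2}{L^2[(L+3)^2+4z^2]}\Big[(L+3)^2e_{L+1}-L^2e_{L-1}-\frac{(2L+3)b_1}{(L+1)(L+2)}\Big].$$
The terms fall as $j^{-3}\ln j$. We shall need the slope at $L=0$, which measures the friction exerted by the fermions:
$$\sigma(z)\equiv\partial_Lb_L\big|_{L=0}=\sigma_0+\sigma_1z^2+\dots,\qquad\sigma_0=\frac72-2\zeta_2,\qquad\sigma_1=1-2\zeta_2-9\zeta_3+10\zeta_4 .\tag{11}$$
The value of $\sigma_1$ is derived in Appendix A.

Note that $\Pi_L$ contains no $\ln a$. The local term $\ln(aa')\partial^2\delta^4(x-x')$, which produces $g^2\ln^3a$ in [13], combines with the non-local term into a de Sitter invariant kernel. This invariance was shown by Duffy and Woodard [10].

### 3.1 The local and non-local parts at two loop

We now set the background to zero. In the first two loop diagram, the internal scalar line begins and ends on the same fermion line. In the second, crossed diagram it joins the two fermion lines. We take $x\ne x'$ at first, and treat the terms of Eq. (2) in turn. Let
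$$X=\frac1s-1,\qquad\ell=\ln(1+X),\qquad\omega=X-\ell,\qquad\tilde\omega=\int_0^X\ell\,d\omega=(1+X)\ell-X-\frac{\ell^2}2,$$
$$J_n=\frac1{n!}\int_\ell^\infty\frac{t^n\,dt}{e^t-1}=\sum_{j=0}^n\frac{\ell^j}{j!}\,{\rm Li}_{n+1-j}(s).$$

With $A$ on the scalar line, the diagrams are those of flat spacetime with the coupling $ga^{\epsilon/2}$. In flat spacetime their renormalised ratio to the one loop kernel is $-\kappa[3\ln(\mu^2e^{2\gamma_E}\Delta x^2/4)+1]$, as shown in Appendix A.

The factors $a^{\epsilon/2}$ matter only when they multiply subdivergences. The vertex poles sit at $x$ or $x'$. The fermion self energy pole leaves a term proportional to $\{\ln a,\gamma\cdot\partial\}$, which cancels an adjacent propagator and so also sits at $x$ or $x'$. The net effect is $\mu^2\to\mu^2aa'$, and the ratio becomes
$$\kappa\,(3\ell-4).\tag{12}$$

The rest of Eq. (2) has no subdivergence at $x\ne x'$, so we may set $d=4$. Let ${\cal R}[K]$ be the ratio of the two diagrams to the one loop kernel when the scalar line, with its two couplings, is replaced by $K(u,v)$.

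We choose stereographic coordinates with $\Omega=2/(1+u^2)$ and with $x'$ at infinity. The point $x$ then has a coordinate $w$ with $w^2=X$. The fermion propagator is $-\gamma\cdot\partial D$, with $D(u)=1/4\pi^2u^2$. The two propagators ending at $x'$ become constant matrices and cancel in the ratio. The trace gives ${\cal R}[K]=2h[K]-c[K]$, where
$$\begin{aligned}h[K]&=\int d^4u\,d^4v\;\Omega(u)\Omega(v)K(u,v)\;\partial D(w-u)\cdot\partial D(u-v),\\ c[K]&=\int d^4u\,d^4v\;\Omega(u)\Omega(v)K(u,v)\;\partial D(w-u)\cdot\partial D(w-v).\end{aligned}\tag{13}$$
We write $p=u^2$ and $q=v^2$. A subscript, as in $\omega_p$, means that $X$ is replaced by that variable.

Consider the first diagram, $h$. If $K$ is invariant, the fermion propagator and its product with $K$ are both functions of the Dirac operator on the sphere, so they commute. We may therefore move $K$ to the line ending at $x'$, where it depends only on $q$. In particular $\ln s$ becomes $-\ell_q$.

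By Gauss's law, the $v$ integral is then $-u_\mu p^{-2}\int_0^pK\,d\omega_q$. Multiplied by $\Omega(u)$ this is the gradient of a radial function, so the $u$ integral follows from $\partial^2D=-\delta^4$. We find
$$h[1]=-\int_X^\infty\frac{\omega_p\,dp}{p^2(1+p)}=\frac\ell X-J_1,\qquad h[\ln s]=\int_X^\infty\frac{\tilde\omega_p\,dp}{p^2(1+p)}=\frac{2\ell-\ell^2}{2X}-J_1+J_2 .\tag{14}$$

For the crossed diagram we use the Gegenbauer technique [21]. We expand $K=\sum_jK_j(p,q)\,C^{(1)}_j(\hat u\cdot\hat v)$, and likewise both $D$'s. Their $j$-th terms depend on $|w|$ as $|w|^n$ and $|w|^{n'}$, with $n,n'\in\{j,-j-2\}$. The two gradients and the angular integrals give the factor
$$\frac{nn'+j(j+2)}{j+1}.$$
This equals $2(j+2)$ if both vertices lie inside the radius $|w|$, and $2j$ if both lie outside. It vanishes in the mixed region, which makes the diagram tractable:
$$X^3c[K]=\int\limits_{0<p<q<X}\!\!d\omega_p\,d\omega_q\sum_j(j+2)\Big(\frac{\sqrt{pq}}X\Big)^jK_j+\int\limits_{X<p<q}\!\!d\omega_p\,d\omega_q\sum_jj\Big(\frac X{\sqrt{pq}}\Big)^{j+2}K_j .\tag{15}$$
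For $K=1$ this gives $\omega^2$. For $K=\ln s$ the sums are elementary, and Appendix A gives
$$X^3c[\ln s]=-X(1+X)\ell+\Big(X+\frac52\Big)\ell^2-\frac{\ell^3}3-(X^2-2\omega)J_1-6(\zeta_3-J_2).\tag{16}$$
Hence
$${\cal R}_0\equiv{\cal R}[1]=\frac{2\ell}X-2J_1-\frac{\omega^2}{X^3},\tag{17}$$
$${\cal R}_1\equiv{\cal R}[\ln s]=\frac{2\ell-\ell^2}X-2J_1+2J_2-c[\ln s].\tag{18}$$

These expressions pass several checks.

- At short distance, ${\cal R}_0\to-3s$ and ${\cal R}_1\to-3s\ln s$, as the flat space mass expansion requires.
- At the antipode $X=0$, the apparent third order pole of $c[\ln s]$ cancels. The limit is $-(1+2\zeta_2)/3$, which also follows directly from the $j=1$ term of Eq. (15).
- The $z^2$ coefficient of $b_1-b_0$ must equal $2\int_0^\infty{\cal R}_0X(1+X)^{-2}dX$. Both are $-2$.

At large separation each diagram grows as $\ln^3s$, but these terms cancel in the sum. One is left with ${\cal R}_0\to1-4\zeta_2$ and ${\cal R}_1\to(2+4\zeta_2)\ln s-10\zeta_2-6\zeta_3$.

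The last term of Eq. (2) to be treated is $K=\ln a_u+\ln a_v$. In each summand one vertex carries no weight, and Gauss's law integrates it out. Let $\beta(s)=\omega/X^2$, $s_1=s(x,u)$ and $s_2=s(x',u)$. Using $(w-u)^2=s_1/ss_2$, $\Omega(u)=2s_2$ and the symmetry $x\leftrightarrow x'$, we obtain
$${\cal R}[\ln a_u+\ln a_v]=\ln(aa')\,{\cal R}_0+{\cal R}_2,\tag{19}$$
$${\cal R}_2=-\frac{H^4s}{16\pi^2}\int d^4u\,a_u^4\,\frac{\ln(a_u/\sqrt{aa'})}{s_1^2s_2^2}\Big[(s_1+s_2-s)\beta(s)+(s+s_2-s_1)\beta(s_1)+(s+s_1-s_2)\beta(s_2)\Big].\tag{20}$$
The integral runs over the contour of Section 2. It converges at $u=x$ because the bracket is ${\cal O}(s_1)$ there, and similarly at $u=x'$. It is invariant under dilatations, so it depends only on $s$ and $a/a'$ and is not secular.

Collecting the pieces, the self energy through two loop at separated points is
$$\boxed{\,-i\Sigma_{++}(x,x')=-\frac{g^2aa'}{\pi^4\Delta x^6_{++}}\Big\{1+\kappa\Big[3\ell-4+\big(2\ln(aa')-1\big){\cal R}_0-2{\cal R}_1+2{\cal R}_2\Big]\Big\}.}\tag{21}$$
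The other in-in components are the other boundary values of the same function, with a sign change for the mixed ones.

It remains to fix the terms supported at $x=x'$. The part built from $A$ is de Sitter invariant in $d$ dimensions, so it produces neither $\ln a/\epsilon$ nor $\ln^2a$. Eq. (12) determines its eigenvalues up to $c_1L(L+3)+c_2$, and the flat limit, Eq. (32), fixes $c_1$. The flat kernel $(k^2)^{1+\delta}$ maps conformally to one with eigenvalues $\Gamma(L+3+\delta)/\Gamma(L+1-\delta)$. Differentiating in $\delta$, we get, up to a constant,
$$\Pi^{A}_L=2\kappa^2H^2\Big\{(L+1)(L+2)\Big[-\frac32\mathsf L^2+\frac{17}2\mathsf L-\frac{115}8\Big]+\frac{3}{2(L+1)(L+2)}\Big\},\tag{22}$$
where $\mathsf L=S_1(L)+S_1(L+2)-1$.

The other two loop terms of Eq. (21) behave at worst as $\ln s/s^2$. Their divergence is proportional to $\delta^d(x-x')$ and is linear in $\ln a$. The $\ln a$ part is that of a constant background, so $\frac12\delta\lambda\,i\Delta(x,x)$ cancels it, with the usual pole $\delta\lambda=-3g^4/\pi^2\epsilon$. The rest is cancelled by $\delta\xi$, and Eq. (4) fixes both finite parts.

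Thus no $\phi^3\Box\phi$ counterterm is needed. The two loop self energy contains a single secular logarithm, which multiplies the non-local function ${\cal R}_0$.

## 4 $\langle\phi^2\rangle$, subleading secular behaviour and resummation

We now derive an evolution equation for $\langle F\rangle$, where $F$ is any function of the field at one point. The closure argument below is the Yukawa counterpart of those given for scalar theories in [4–6].

With the fermions integrated out, the action is $g^{-2}S_0[z]+W[z]$. Here $S_0$ is the kinetic term, while $W$ contains the potential and the fermion determinant and is ${\cal O}(g^0)$. Each scalar line thus carries a factor $g^2$. The vertices of $W$ are de Sitter invariant, and their memory decays as a power of $a$.

As in [3, 11], a scalar line gives at most one logarithm. It comes either from the $\ln(aa')$ in Eq. (2), or from integrating the retarded part of the line over early times. Hence $\langle\phi^2\rangle$ grows at most as $g^{2n}N^{n+1}$. Both logarithms are the same for nearby endpoints. They cancel when the line starts on a derivative of the field, or on a difference $z(u)-z(x)$.

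Now take $\partial_N\langle F\rangle=\langle\partial_zF\,\partial_Nz\rangle$ and contract the differentiated field. If its line ends on a vertex of $W$, that vertex is confined to within a few $e$-foldings of $x$. We expand it about the constant value $z(x)$, contract the resulting differences, and repeat. Every contraction costs $g^2$ and gives no logarithm. Up to decaying transients, this yields
$$\partial_N\langle F\rangle=\big\langle(g^2{\cal L}_1+g^4{\cal L}_2+\dots)F\big\rangle ,\tag{23}$$
where ${\cal L}_k$ is a sum of connected graphs with $k$ lines. Its coefficients are time independent, by dilatation invariance, and do not depend on the initial state.

The operator ${\cal L}_1$ is that of the leading order stochastic equation [11]. At fixed $g^2N$, ${\cal L}_2$ gives the relative ${\cal O}(g^2)$ correction, that is, all the terms $g^{2n}N^n$. We determine it in three steps.

First, let $W_k$ denote the $k$-th functional derivative of $W$ at constant field. Two lines allow only the structures
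$$F'''',\qquad F'''W_1,\qquad F''W_1^2,\qquad F''W_2,\qquad F'W_3,\qquad F'W_1W_2 .$$
The coefficients of the first three can be read off from a linear potential. There the field is a free field plus a classical drift, and the leading order equation is exact. These coefficients therefore vanish. With primes on $F$, $U$ and ${\cal D}$ now denoting $\bar\phi$-derivatives, the generator is $\frac12{\cal D}F''+vF'$, and ${\cal D}-1$ is linear in $W$.

Second, Eq. (23) must hold in the invariant state defined by the sphere. If $V$ is unbounded below, we may modify it at large field without changing the coefficients elsewhere. In that state $\langle F\rangle\propto\int d\bar\phi\,Fe^{-U}$, with a relative error ${\cal O}(g^4)$. This is because a self contraction of $F$ is removed by normal ordering, and a single line from $F$ to $W$ vanishes since $\hat G$ has zero mean. Stationarity for all $F$ then requires $v=\frac12({\cal D}'-{\cal D}U')$.

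Third, the part of $v$ quadratic in $W$ is therefore $-\frac12({\cal D}-1)U'$. It is the tree graph $F'W_1W_2$, so it can be read off from the classical equation of motion. A slowly varying field is $\phi(u)=\phi(x)+\partial_N\phi\,\ln(a_u/a)$. Since $\ln a=\partial_La^L|_{L=0}$, Eq. (11) gives
$$\partial_N^2\bar\phi+(3+4\kappa\sigma)\,\partial_N\bar\phi+\tfrac32U'=0,\qquad\text{so that}\qquad\partial_N\bar\phi=-\tfrac12U'\Big(1+\tfrac16U''-\tfrac43\kappa\sigma+\dots\Big).\tag{24}$$
This fixes ${\cal D}$. The distribution $P$ of the field obeys
$$\boxed{\,\partial_NP=\frac12\,\partial_{\bar\phi}\Big[{\cal D}\,\big(\partial_{\bar\phi}+U'\big)P\Big],\qquad{\cal D}=1+\frac{U''}6-\frac{4\kappa}3\,\sigma(z),\qquad z^2=4\kappa\bar\phi^2 .}\tag{25}$$
The initial condition is $P=\delta(\bar\phi)$ at $N=0$. For $\ln a={\cal O}(1)$ this reproduces every moment of $z$ up to ${\cal O}(g^4)$, which is all that our accuracy requires.

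We still need $U$ at two loop. Let $[\,\cdot\,]_6$ remove the Taylor terms through $z^4$, which are fixed by Eq. (4). At one loop, $\partial_zV=\langle O\rangle$. The two loop term is
$$-\frac{g^2}2\int\hat G\,[\langle OO\rangle]_6+\frac{3\kappa}\epsilon\,[z\langle O\rangle]_6 .$$
The only power singularity of $[\langle OO\rangle]_6$ is that of Eq. (7). For this term we use
$$16\pi^2\int A^2=\frac2\epsilon+1,\qquad16\pi^2\int A\,(\hat G-A)=\int_0^1(1-s)\Big(-2\ln s-\frac{14}3\Big)ds=-\frac56 .$$
It thus multiplies $[z\langle O\rangle]_6$ by $-\frac{3\kappa}2(1-\frac\epsilon{12})(\frac2\epsilon+\frac16)$, which cancels the counterterm with no finite remainder.

What is left converges at $d=4$, and we expand it in harmonics. Their degeneracy is $(L+1)(L+2)(2L+3)/6$. The eigenvalues of $A$ and $\hat G$ are $1/[(L+1)(L+2)]$ and $1/[L(L+3)]$, and $12\pi^2[z\langle O\rangle]_6=[z^2b_1]_6$. We obtain
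$$\begin{aligned}U={}&\frac{m^2}{3H^2}\bar\phi^2+\frac{\lambda}{144\pi^2}\bar\phi^4-\frac43\int_0^z\big[t(1+t^2)\Upsilon(t)-\zeta_3t^3\big]dt\\&+\frac\kappa3\sum_{L\ge1}\frac{2L+3}{L(L+3)}\Big[(L+1)(L+2)\,b_L+z^2b_1\Big]_6 .\end{aligned}\tag{26}$$
The integral is the potential of [11], and the second line is its two loop correction. Eqs. (8)–(11) and (26) specify Eq. (25) at every field value.

Let us extract the two loop value of $\langle\phi^2\rangle$. Eq. (25) implies
$$\partial_N\langle\bar\phi^2\rangle=\big\langle{\cal D}+\bar\phi{\cal D}'-\bar\phi{\cal D}U'\big\rangle .$$
Through ${\cal O}(g^4)$ we have
$${\cal D}=1+\frac{m^2}{9H^2}-\frac{4\kappa\sigma_0}3+\Big(\frac\lambda{72\pi^2}-\frac{16\kappa^2\sigma_1}3\Big)\bar\phi^2,$$
and we may use $\langle\bar\phi^4\rangle=3N^2$. Integrating gives
$$\begin{aligned}\frac{4\pi^2}{H^2}\langle\phi^2\rangle={}&N\Big[1+\frac{m^2}{9H^2}-\frac{4\kappa\sigma_0}3\Big]-N^2\Big[\frac{m^2}{3H^2}\Big(1+\frac{2m^2}{9H^2}-\frac{8\kappa\sigma_0}3\Big)-\frac\lambda{48\pi^2}+8\kappa^2\sigma_1\Big]\\&+N^3\Big[\frac{2m^4}{27H^4}-\frac\lambda{36\pi^2}\Big]+{\cal O}(g^2N^0,\;g^4N,\;g^6).\end{aligned}\tag{27}$$
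There is no $g^2N^3$ or $g^4N^4$ term, whatever the finite counterterms.

An independent test is available at $g=0$. The propagator of [8] corresponds to $N=\ln a+\frac{13}6-\gamma_E-\ln2$. Its counterterm, which contains a scale $\mu_1$, corresponds to $m^2=(\lambda H^2/8\pi^2)[\ln(\mu_1a/H)-N]$. The ${\cal O}(\lambda)$ part of $\langle\phi^2\rangle$ from Eq. (27) is then
$$-\frac{\lambda H^2}{144\pi^4}\ln^3a-\frac{\lambda H^2}{96\pi^4}\Big[\ln\frac{\mu_1}{2H}+\frac53-\gamma_E\Big]\ln^2a .$$
This is exactly Eq. (69) of [8], found there by a direct in-in computation. The stochastic prescription of [8] misses the constant $\frac53-\gamma_E$ unless its infrared cutoff is adjusted. The test probes the $\bar\phi^2$ term of ${\cal D}$, through which $\sigma_1$ also enters.

For $m=\lambda=0$, the leading logarithms vanish at one and two loop. The dominant terms are then
$$\boxed{\,\langle\phi^2\rangle=\frac{H^2}{4\pi^2}\Big[N-\frac{(21-2\pi^2)\,g^2}{72\pi^2}\,N+\frac{g^4}{32\pi^4}\Big(9\zeta_3+\frac{\pi^2}3-\frac{\pi^4}9-1\Big)N^2+\dots\Big].}\tag{28}$$
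The last parenthesis is approximately $2.285$. The two loop effect is positive: the growing field gives the fermions a mass, which lowers their friction and so speeds up the diffusion.

We turn to late times, $N\sim1/g^2$. For $m=\lambda=0$, the integrand in Eq. (26) equals
$$t^5\sum_{k\ge1}\frac{k^2-1}{k^3(k^2+t^2)},$$
which is positive for $t>0$. The leading drift points outwards everywhere, so $\langle\phi^2\rangle$ has no plateau, in agreement with [11]. Eq. (25) gives the mean number of $e$-foldings needed to reach $|\bar\phi|=\bar\phi_*$:
$$N_*=2\int_0^{\bar\phi_*}\frac{e^{U(\chi)}\,d\chi}{{\cal D}(\chi)}\int_0^\chi e^{-U(\chi')}d\chi' .\tag{29}$$

A plateau does form if $m^2/g^2H^2$ or $\lambda/g^4$ is large enough to build a high barrier in $U$. Its value, and the slowest relaxation rate $\alpha$ per $e$-folding, are
$$\langle\bar\phi^2\rangle_\infty=\frac{\int d\bar\phi\,\bar\phi^2e^{-U}}{\int d\bar\phi\,e^{-U}},\qquad\alpha=\min_{F\ {\rm odd}}\frac{\int d\bar\phi\,{\cal D}F'^2e^{-U}}{2\int d\bar\phi\,F^2e^{-U}} .\tag{30}$$
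The integrals stop at the barrier, with an ambiguity exponentially small in its height. The dynamically generated mass is $m^2_{\rm dyn}=\alpha(3-\alpha)H^2$.

At fixed $m^2/g^2$, $\lambda/g^4$ and $g\bar\phi_*$, Eqs. (29) and (30) have relative errors ${\cal O}(g^4)$. The leading logarithm approximation has relative errors ${\cal O}(g^2)$.

## 5 Discussion

We have evaluated both two loop diagrams for the Yukawa scalar self energy in de Sitter spacetime. Sending one external point to infinity makes the crossed diagram accessible, because the mixed radial region then drops out. The conformal part of the scalar line gives an invariant result, and the only secular logarithm comes from its infrared part. We have also extended the resummation of $\langle\phi^2\rangle$ to all terms $g^{2n}\ln^na$.

Three limitations should be noted. The non-secular function ${\cal R}_2$ has been left as a one loop integral. The term $g^4\ln a$ in $\langle\phi^2\rangle$ belongs to the next logarithmic order and has not been computed; it depends on the two loop definition of the operator $\phi^2$. Finally, Eq. (23) rests on diagrammatic power counting, order by order in perturbation theory, as is usual for stochastic equations in this subject.

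Eq. (15) holds for any invariant scalar line for which the integrals converge. It should therefore also be useful for massive scalars.

## Appendix A: Some integrals and sums

**The flat space diagrams.** Let $\varepsilon=\epsilon/2$, and denote the massless one loop integral by
$$G_\alpha=e^{\gamma_E\varepsilon}\,\frac{\Gamma(d/2-\alpha)\,\Gamma(d/2-1)\,\Gamma(\alpha+1-d/2)}{\Gamma(\alpha)\,\Gamma(d-1-\alpha)} .$$
At Euclidean momentum $k$, the one loop self energy is $2\kappa k^2G_1(\mu^2/k^2)^\varepsilon$. Relative to this, and in units of $\kappa(\mu^2/k^2)^\varepsilon$, the two insertions of the fermion self energy give $G_\varepsilon-G_{1+\varepsilon}$.

In the crossed diagram, label the fermion momenta $k_1,\dots,k_4$ cyclically and call the scalar momentum $k_5$. The trace is $2(k_1^2k_3^2+k_2^2k_4^2-k^2k_5^2)$, so this diagram gives $2G_\varepsilon-G_1$. The sum is
$$3G_\varepsilon-G_{1+\varepsilon}-G_1=-\frac3{2\varepsilon}-\frac{17}4-\Big(\frac{95}8-\frac{3\zeta_2}4\Big)\varepsilon+\dots\tag{31}$$
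The one loop counterterms add $3\kappa/\varepsilon$ to the ratio.

In position space, the factor $(\mu^2/k^2)^\varepsilon$ in the ratio becomes $2(1-\frac52\varepsilon)(\mu^2e^{2\gamma_E}\Delta x^2/4)^\varepsilon$. This gives the value quoted above Eq. (12). In momentum space, removing the overall poles leaves
$$2\kappa^2k^2\Big[-\frac32\ln^2\frac{k^2}{\mu^2}+\frac{17}2\ln\frac{k^2}{\mu^2}-\frac{115}8\Big].\tag{32}$$
The poles reproduce the known scalar anomalous dimension $2\kappa-5\kappa^2$ [22].

**The crossed diagram with $K=\ln s$.** Here $K=\ln(u-v)^2-\ell_p-\ell_q$. For $p<q$,
$$K_0=\ln q+\frac p{2q}-\ell_p-\ell_q,\qquad K_j=\Big(\frac pq\Big)^{j/2}\Big[\frac{p}{q(j+2)}-\frac1j\Big]\quad(j\ge1).$$
The inner and outer sums in Eq. (15) are respectively
$$\frac{p(X-q)}{q(X-p)}+2\ln\frac{q(X-p)}{X(1+p)(1+q)},\qquad-\frac{X^3(q-p)}{pq^2(q-X)}+2\Big[\ln\Big(1-\frac Xq\Big)+\frac Xq+\frac{X^2}{2q^2}\Big].$$
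In each term one integration is elementary, and we then integrate the logarithms by parts. Calling the remaining variable $q$, and setting $\delta=q-X$ and $t=\ell_q-\ell$, the two regions give
$$I_<=\omega^2\ln X-2\omega\tilde\omega+\int_0^Xdq\,\Big\{\frac{(\delta-t)^2}\delta-\frac{\omega_q^2}q+\frac{q^2}{1+q}\Big[\frac{(1+X)t}\delta-1\Big]\Big\},$$
$$I_>=-X^3\int_X^\infty dq\,\Big\{\frac{(\delta-t)^2}{q^3\delta}+\frac t{q\delta}-\frac1{q(1+q)}\Big\}.$$
After partial fractions and integration by parts, the only non-elementary integrals are
$$\int_0^X\frac{t^n}{n!}\frac{dq}\delta=(-1)^{n+1}(\zeta_{n+1}-J_n),\qquad\int_0^X\frac{\ell_q^2}q\,dq=\frac{\ell^3}3+2(\zeta_3-J_2),$$
$$\int_X^\infty\frac{t^n}{n!}\frac{dq}{q(1+q)}={\rm Li}_{n+1}(s),\qquad\int_X^\infty\frac{t^n}{n!}\frac{X\,dq}{q\,\delta}=\zeta_{n+1}-{\rm Li}_{n+1}(s).$$
They lead to
$$I_<=\omega^2\ln X-2\omega\tilde\omega-\frac52X^2+3X\ell+\frac{\ell^2}2-\frac{\ell^3}3+X^2(\zeta_2-J_1)-4(\zeta_3-J_2),$$
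$$I_>=X^2\Big[\frac12-\zeta_2+{\rm Li}_1(s)\Big]+2X\,{\rm Li}_2(s)+2\,{\rm Li}_3(s)-2\zeta_3 .$$
Adding them and using ${\rm Li}_1(s)=\ell-\ln X$ gives Eq. (16).

**The coefficient $\sigma_1$.** At order $z^2$,
$$\frac{t_L}{4z^2}=\frac{S_1(L+2)}{(L+3)^2}-\frac{S_1(L)}{L^2}+\frac54\Big[\frac1L-\frac1{L+1}-\frac1{L+2}+\frac1{L+3}\Big].$$
The rational part telescopes in Eq. (10). The $z^2$ coefficient of $b_L$ is therefore $5+4(L+1)(L+2)T(L)$, with
$$T(L)=\sum_{j\ge0}\Big[\frac{S_1(L+2j+3)}{(L+2j+4)^2}-\frac{S_1(L+2j+1)}{(L+2j+1)^2}\Big].$$
Comparison with $b_0$ in Eq. (9) gives $T(0)=-\frac34\zeta_3-\frac14$. Differentiating the sum, and writing $S_2(k)=\sum_{i\le k}i^{-2}$, we get
$$T'(0)=\sum_{k\ge1}(-1)^k\Big[\frac{\zeta_2-S_2(k)}{k^2}-\frac{2S_1(k)}{k^3}\Big]+\frac{3\zeta_4}{16}-\frac{\zeta_2}4+\frac12 .$$
The Cauchy product ${\rm Li}_2(x)^2=\sum_kx^k\,[\,2S_2(k)/k^2+4S_1(k)/k^3-6/k^4\,]$ at $x=-1$ shows that
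$$\sum_{k\ge1}(-1)^{k+1}\Big[\frac{S_2(k)}{k^2}+\frac{2S_1(k)}{k^3}\Big]=\frac{37}{16}\zeta_4 .$$
Hence $T'(0)=\frac54\zeta_4-\frac14\zeta_2+\frac12$, and $\sigma_1=12T(0)+8T'(0)$ takes the value in Eq. (11).
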